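# A short proof of the slab theorem in $\mathbb E(-1,\tau)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lima's slab theorem for minimal surfaces in $\mathbb E(-1,\tau)$, under weaker hypotheses. It includes the theorem of Collin, Hauswirth and Rosenberg in $\mathbb H^2\times\mathbb R$. The proof uses a single function whose zero set is minimal and whose other level sets are strictly mean convex towards the zero set. The only theorem about minimal surfaces that we quote is the local description of the intersection of two of them.

## 1. Introduction

Fix $\tau\in\mathbb R$. The space $\mathbb E=\mathbb E(-1,\tau)$ is $\{(z,t): z=x+iy,\ y>0,\ t\in\mathbb R\}$ with the metric
$$\frac{dx^2+dy^2}{y^2}+\Big(dt-2\tau\frac{dx}{y}\Big)^2 .$$
The map $\Pi(z,t)=z$ is a Riemannian submersion onto $\mathbb H^2$. A tangent plane is *vertical* if it contains $\partial_t$. A *multigraph* is a surface with no vertical tangent plane. The map $(z,t)\mapsto\big(\frac{z-i}{z+i},\,t+4\tau\arg(z+i)\big)$ is an isometry onto the cylinder model, so "bounded height" means the same in both models.

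We consider regions $\mathcal R\subset\mathbb E$ with two properties.

**(A)** $\mathcal R$ is the region, open or closed, between the graphs of two bounded continuous functions $f_1<f_2$ on $\mathbb H^2$.

**(B)** There are a number $D$, a compact connected surface $S$ with $\partial S\ne\emptyset$, and a continuous map $\Psi:\mathcal R\times S\to\mathbb E$ with the following property. For each $q\in\mathcal R$, the map $\Psi(q,\cdot)$ is a minimal immersion, its image $C_q$ contains $q$ and has diameter at most $D$, and $\Psi(q,\partial S)$ is disjoint from $\mathcal R$.

**Theorem.** *Let $\Sigma$ be a connected, properly immersed minimal surface of finite topology in $\mathbb E$, contained in a region $\mathcal R$ that satisfies (A) and (B). Then each end of $\Sigma$ is a multigraph. Moreover:*

*(a) If $\Sigma$ is embedded, each end contains an annulus that is a graph over the complement of a disc in $\mathbb H^2$.*

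*(b) If $\Sigma$ is embedded and has only one end, it is an entire graph.*

Connectedness is no restriction, since $\mathbb E$ contains no closed minimal surface.

### Previous results

Collin, Hauswirth and Rosenberg [CHR] proved these conclusions for horizontal slabs of height less than $\pi$ in $\mathbb H^2\times\mathbb R$. Lima [L] proved them for every $\tau$ and every *generalized slab*. A generalized slab is a region as above with these additional requirements:

- the two boundary graphs are smooth, with tangent planes bounded away from the vertical;
- $\Psi$ is $C^1$;
- the $C_q$ are mutually isometric annuli, with one boundary curve above $\mathcal R$ and one below.

Isometric compact annuli have the same intrinsic diameter, so the bound $D$ is automatic in Lima's setting. Thus the Theorem contains Lima's theorem in full.

Castro-Infantes [CI] later used Lima's argument for regions between certain bounded entire minimal graphs and their vertical translates by less than $\pi\sqrt{1+4\tau^2}$. These are the only earlier proofs I know.

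### What is new

The main contribution is a simpler proof, which also shows that the three additional requirements are unnecessary.

The overall strategy comes from [CHR]. At a vertical tangent plane, one compares $\Sigma$ with a minimal surface invariant under hyperbolic translations, moves the surfaces $C_q$, and applies Radó's nodal argument. The comparison surfaces are the known "tall rectangles" of Hauswirth and Sa Earp–Toubiana for $\tau=0$, and of Younes, Peñafiel and Folha–Peñafiel in general (see [CHR, L, CI]). There are three simplifications.

1. **One identity replaces the study of the comparison surfaces.** A change of variable gives formula (3), which controls both sides of the comparison surface at once. We need none of the explicit integrals or the transversality, separation and foliation lemmas of [L]. The resulting Lemma 2 also replaces the case analysis of compact and noncompact intersection curves in [CHR] and [L].

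2. **No path is dragged.** The Dragging Lemma of [CHR] constructs a path through the singularities of a moving intersection. We need only that the intersection stays nonempty, which is a short open-and-closed argument (Lemma 1).

3. **The embedded case needs no further analysis.** In [L], part (a) uses stability, curvature estimates and a limit argument, and part (b) refers to a Radó-type theorem in [Y]. Here (a) is a remark about covering maps, and (b) is a second use of Lemma 1.

## 2. Intersections persist

A function on $\mathbb E$ and its pullback to an immersed surface are denoted by the same letter. Components of subsets of an immersed surface are taken in the abstract surface.

We use the following classical fact (see [CM] or [HMW]). It holds because the difference of two solutions of the minimal surface equation satisfies a linear elliptic equation.

**Fact.** *Let $G$ be a smooth function on an open subset of $\mathbb E$, with $dG\neq0$ and $\{G=0\}$ minimal. Let $p$ be an interior point of an immersed minimal surface $\Sigma$, with $G(p)=0$. Then either $G|_\Sigma$ vanishes near $p$, or its zero set in a disc around $p$ consists of $2n\ge2$ arcs issuing from $p$. In the second case the arcs cut the disc into $2n$ sectors on which $G$ is alternately positive and negative, and $n\ge2$ if $\Sigma$ is tangent to $\{G=0\}$ at $p$.*

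The next lemma is a weak form of the Dragging Lemma of [CHR].

**Lemma 1.** *Let $X:U\to\Omega$ be a proper minimal immersion of a surface without boundary into an open set $\Omega\subset\mathbb E$. Let $S$ be a compact connected surface with $\partial S\neq\emptyset$, and let $\Lambda$ be a connected space. Let $\psi_\lambda:S\to\Omega$, $\lambda\in\Lambda$, be a continuous family of minimal immersions with $\psi_\lambda(\partial S)\cap X(U)=\emptyset$. Then either every $\psi_\lambda(S)$ meets $X(U)$, or none does.*

*Proof.* Missing $X(U)$ is an open condition on $\lambda$, because $S$ is compact and $X(U)$ is closed in $\Omega$. We show that meeting $X(U)$ is also open.

Suppose the closed set $\psi_\lambda^{-1}(X(U))$ is nonempty. It misses $\partial S$ and $S$ is connected, so it has a frontier point $\sigma\in\operatorname{int}S$. Choose a small embedded disc $\Delta\subset X(U)$ through $\psi_\lambda(\sigma)$ that divides an open neighbourhood $O$ of this point into two sides. Choose a compact disc $V$ around $\sigma$ with $\psi_\lambda(V)\subset O$.

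No neighbourhood of $\sigma$ is mapped into $\Delta$. By the Fact, $\psi_\lambda(V)$ therefore has points on both sides of $\Delta$. For $\mu$ near $\lambda$, the connected set $\psi_\mu(V)$ still lies in $O$ and has points on both sides, so it meets $\Delta$. ∎

## 3. The comparison function

Fix $h$ such that $|t|\le h$ on $\mathcal R$, and put $b=2h+8\pi|\tau|+1$.

### Coordinates adapted to a geodesic

Write $z=e^{s+i\theta}$ with $0<\theta<\pi$. Define $r$ by $\sinh r=\cot\theta$, and put $w=t+2\tau\theta$. Then $r$ is the signed distance in $\mathbb H^2$ to the imaginary axis. Since $dx/y=\cot\theta\,ds-d\theta$, the metric in the coordinates $(r,s,w)\in\mathbb R^3$ is
$$dr^2+\cosh^2 r\,ds^2+(dw-2\tau\sinh r\,ds)^2. \tag{1}$$

Translations in $x$ are isometries that preserve $t$. By (1), the map $(r,s,w)\mapsto(-r,-s,w)$ is also an isometry. It covers $z\mapsto-1/z$ and changes $t$ by at most $2\pi|\tau|$.

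Any geodesic $\gamma\subset\mathbb H^2$ is carried to the imaginary axis by translations and at most one such inversion. So there are coordinates $(r,s,w)$ in which (1) holds, $r$ is the signed distance to $\gamma$, and $|w-t|\le4\pi|\tau|$. We may choose the side on which $r>0$, by reversing the signs of $r$ and $s$. We may also add a constant to $w$ so that it vanishes at a prescribed point of $\mathcal R$. Then, whatever $\gamma$ is,
$$\mathcal R\subset\{|w|<b\}.$$
We call such coordinates *adapted*.

### Definition of the function

Define $m$, $\rho$ and $k$ by
$$m(r)=\sqrt{1+4\tau^2\tanh^2r},\qquad \rho(r)=\int_0^r m,\qquad k(\rho(r))=\frac{\tanh r}{m(r)} .$$
The function $\rho$ is an increasing diffeomorphism of $\mathbb R$, with $\rho(r)\ge r$ for $r\ge 0$. The function $k$ is smooth and $k(0)=0$. It is strictly increasing, because $v\mapsto v/\sqrt{1+4\tau^2v^2}$ is.

The equation
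$$\varphi''=(1+\varphi'^2)\,k(\varphi) \tag{2}$$
has the solution $\varphi\equiv0$. By continuous dependence on initial data, we can fix $a>0$ so small that the solution with $\varphi(0)=\rho(a)$ and $\varphi'(0)=0$ exists on $[-b,b]$ and satisfies $|\varphi|<1$ there. Both $a$ and $\varphi$ depend only on $\tau$ and $h$.

In adapted coordinates, define on $\{|w|\le b\}$
$$g=\rho(r)-\varphi(w).$$
Then $g>0$ wherever $r\ge1$. Also, $g$ is bounded above (or below) on a set exactly when $r$ is.

### Its level sets

For a function $G$ with $\nabla G\ne0$, let $H(G)=\operatorname{div}(\nabla G/|\nabla G|)$. This is the sum of the principal curvatures of the level sets of $G$.

The metric (1) has volume form $\cosh r\,dr\,ds\,dw$ and orthonormal frame
$$\partial_r,\qquad \frac{\partial_s+2\tau\sinh r\,\partial_w}{\cosh r},\qquad \partial_w .$$
With $Q=\sqrt{1+\varphi'^2}$, we obtain
$$\nabla g=m\,\partial_r-\frac{2\tau\tanh r}{\cosh r}\,\varphi'\,\partial_s-m^2\varphi'\,\partial_w,\qquad |\nabla g|=mQ .$$
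No coefficient depends on $s$. Hence, using (2),
$$H(g)=\frac{\tanh r}{Q}-\frac{m\,\varphi''}{Q^3}=\frac mQ\Big(k\big(\rho(r)\big)-k\big(\varphi(w)\big)\Big). \tag{3}$$
Since $k$ is strictly increasing, $H(g)$ has the sign of $g$. Thus **the surface $\{g=0\}$ is minimal, and $H(|g|)>0$ wherever $g\neq0$.** The same formula with $\varphi\equiv0$ shows that the vertical plane $\Pi^{-1}(\gamma)$ is minimal.

The next proof uses the usual perturbation for maximum principles at infinity, in the style of Omori [O].

**Lemma 2.** *Let $E$ be a minimal surface, possibly with boundary, that is properly immersed in $\mathbb E$ and contained in $\mathcal R$. Let $U$ be a component of $E\cap\{g\ne0\}$ disjoint from $\partial E$. Then $g$ is unbounded on $U$.*

*Proof.* Suppose $|g|\le c$ on $U$. Pick $p_0\in U$ and $0<\delta<|g(p_0)|$. Put
$$G=|g|-\varepsilon\sqrt{1+s^2},\qquad T=\{\delta\le|g|\le c,\ |w|\le b\}.$$
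On $T$ the pair $(r,w)$ ranges over a compact set, and neither $g$ nor the metric depends on $s$. So $|\nabla g|$ and $H(|g|)$ have positive lower bounds on $T$. The first two derivatives of $\sqrt{1+s^2}$ are bounded. Hence, for small $\varepsilon>0$, we have $\nabla G\ne0$ and $H(G)>0$ on $T$, and also $G(p_0)>\delta$.

The set $U\cap\{G\ge\delta\}$ is closed in $E$, because $g=0$ on the frontier of $U$. The coordinates $r,s,w$ are bounded on it, so it is compact by properness. Therefore $G|_U$ attains its maximum, at a point lying in $T$. There $\nabla G$ is normal to $U$. Since $U$ is minimal, at that point
$$0\ \ge\ \Delta_UG=\operatorname{tr}_{TU}\operatorname{Hess}G=|\nabla G|\,H(G)\ >\ 0,$$
a contradiction. ∎

## 4. Proof of the Theorem

Represent an end of $\Sigma$ by a properly immersed annulus $E$, identified with $\{\zeta\in\mathbb C:|\zeta|\ge1\}$. Since $t$ is bounded on $\Sigma$, the restrictions of $\Pi$ to $\Sigma$ and to $E$ are proper.

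Fix $q_0\in\mathcal R$ and put $o=\Pi(q_0)$. By properness, some compact annulus $K=\{1\le|\zeta|\le R\}$, with $R>1$, contains every point of $E$ that is mapped into $C_{q_0}$. Choose $L\ge D$ such that $\Pi(K)$ lies within distance $L$ of $o$.

Suppose that $E$ has a vertical tangent plane at an interior point $p$, and that $d=\operatorname{dist}(\Pi(p),o)$ is so large that
$$\sinh a\,\cosh d>\sinh(L+1). \tag{4}$$
Steps 1–3 derive a contradiction. Since (4) holds outside a compact subset of $E$, this proves that the end is a multigraph.

### Step 1. Placing the comparison function

The unit normal of $E$ at $p$ is horizontal, so it projects to a unit vector $\nu$ at $\Pi(p)$. Choose its sign so that $\nu$ makes an angle $\beta\le\pi/2$ with the geodesic from $\Pi(p)$ to $o$.

Travel a distance $a$ from $\Pi(p)$ in the direction $-\nu$, and let $\gamma$ be the perpendicular geodesic at the point reached. Take coordinates adapted to $\gamma$ with $r(p)=a$ and $w(p)=0$. Then $g(p)=0$, and $\nabla g=m\,\partial_r$ is normal to $E$ at $p$. So $E$ is tangent at $p$ to the minimal surface $\{g=0\}$.

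The function $\sinh r$ is linear in the hyperboloid model of $\mathbb H^2$, so it satisfies $f''=f$ along unit-speed geodesics. Therefore
$$\sinh r(o)=\sinh a\cosh d+\cosh a\sinh d\cos\beta\ \ge\ \sinh a\cosh d .$$
By (4), $r(o)>L+1$. Since $r$ is 1-Lipschitz, $r>1$ on $K$. Hence $g>0$ on $K$.

### Step 2. The set $E\cap\{g>0\}$ is connected

One component of this set contains $K$. Suppose $U$ is another. Then $U$ is disjoint from $K$, and hence from $\partial E$. Put
$$\Omega=\{r>1\}\subset\mathbb E,\qquad \Lambda=\mathcal R\cap\{r>D+1\}.$$
The set $\Lambda$ contains $q_0$. It is connected, being the region between two continuous graphs over a connected subset of $\mathbb H^2$.

For $q\in\Lambda$, the surface $C_q$ lies in $\Omega$ and its boundary misses $\Sigma$. The surface $U\cap\{r>1\}$ is properly immersed in $\Omega$, because the frontier of $U$ lies in $\{g=0\}\subset\{r<1\}$. So Lemma 1 applies to this surface and the family $(C_q)_{q\in\Lambda}$.

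By Lemma 2, $r$ is unbounded above on $U$. Thus $U$ passes through some point $q\in\Lambda$, and so $C_q$ meets $U$. By Lemma 1, $C_{q_0}$ also meets $U$. This contradicts $U\cap K=\emptyset$.

### Step 3. The contradiction

By the Fact, the set of points near which $g|_E$ vanishes identically is open and closed in $\operatorname{int}E$. Since $g>0$ on $K$, this set is empty. So there are at least four sectors at $p$, with alternating signs.

Take a short arc through $p$ whose two halves lie in different positive sectors. By Step 2, the halves are joined by an arc in $E\cap\{g>0\}$. Passing to subarcs, we obtain a Jordan curve $\Gamma\subset E\subset\mathbb C$ that agrees with the short arc near $p$ and has $g>0$ on $\Gamma\setminus\{p\}$.

Near $p$ there is a negative sector on each side of $\Gamma$. So some component $U$ of $E\cap\{g<0\}$ has a point inside $\Gamma$. Since $U$ misses $\Gamma$, it lies entirely inside $\Gamma$. Thus $U$ has compact closure in $E$, and $g$ is bounded on $U$. Also $U$ misses $\partial E$, where $g>0$. This contradicts Lemma 2.

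Hence every end of $\Sigma$ is a multigraph.

### Step 4. Proof of (a)

Choose an open disc $B\subset\mathbb H^2$ that contains the projections of $\partial E$ and of all points of $E$ with a vertical tangent plane. Let $E'$ be the part of $E$ over $\mathbb H^2\setminus B$. Then
$$\Pi:E'\to\mathbb H^2\setminus B$$
is a proper local diffeomorphism, and hence a finite covering.

By properness, $E'$ contains a connected set $\{|\zeta|\ge R'\}$. Every component of $E'$ is closed and noncompact, so it meets this set. Thus $E'$ is connected, and it is an annulus representing the end.

If $\Sigma$ is embedded, the points in a fibre of this covering have distinct heights. The highest point of each fibre then defines a continuous section. A connected covering with a section has one sheet, so $E'$ is a graph.

### Step 5. Proof of (b)

Suppose that $\Sigma$ is embedded and that $E$ is its only end. Enlarge $B$ so that it also contains $\Pi(\Sigma\setminus E)$. Then the whole part of $\Sigma$ over $\mathbb H^2\setminus B$ is a graph. The surface $\Sigma_0=\Sigma\cap\Pi^{-1}(\overline B)$ is compact and has one boundary curve. It is connected because $\Sigma$ is.

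Translate $\Sigma_0$ vertically by $\lambda\in(0,\infty)$. The boundary of each translate misses $\Sigma$, and for $\lambda>2h$ the whole translate misses $\Sigma$. By Lemma 1, every translate misses $\Sigma$. Hence $\Pi|_\Sigma$ is injective.

Suppose $\Sigma$ had a vertical tangent plane at some point. It would be tangent there to the minimal surface $\Pi^{-1}(\gamma)$, for some geodesic $\gamma$. In either case of the Fact, $\Sigma\cap\Pi^{-1}(\gamma)$ would contain three arcs that share an endpoint and are otherwise disjoint. Such a set admits no continuous injection into the line $\gamma$, which contradicts the injectivity of $\Pi|_\Sigma$.

So $\Pi:\Sigma\to\mathbb H^2$ is an injective, proper local diffeomorphism. It is therefore a diffeomorphism, and $\Sigma$ is an entire graph. ∎
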